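\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\F{{\bf F}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\dra{\dashrightarrow}
\def\eps{\varepsilon}
\def\Sodd{S^{\rm odd}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}

\begin{document}
\title[Nodal Fano threefolds of degree 10 and determinants]{Nodal Fano threefolds of degree 10 and $2\times2$ determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre, Iliev, and Manivel proved that a general nodal prime Fano threefold of degree 10 is birational to a general Verra solid, and that a general fiber of the period map for these threefolds is birationally the union of two explicit surfaces. We give a short proof of both statements, based on the expansion of a $2\times2$ determinant. Like the original proof, it uses Verra's Torelli theorem in the last step. We also find a formula for the extension class of the intermediate Jacobian of the nodal threefold.
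\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent{\bf The theorem of Debarre, Iliev, and Manivel.} Let $X\subset\P^7$ be a general complex prime Fano threefold of degree 10 with one node $O$. Two double \'etale covers of plane sextics are attached to it. The quadrics that contain $X$ and are singular at $O$ form a net, whose discriminant is the union of a line and a sextic, and the rulings of the degenerate members define a cover $\pi$ of this sextic. The projection from the tangent space at $O$ is birationally a conic bundle, whose singular fibers define a second cover $\pi^\star$. Let $\sigma$ and $\sigma^\star$ be the covering involutions. The main result of \cite{dim} has two parts (Theorem 4.5 and \S7.3 there).
\begin{itemize}
\item {\em The threefold $X$ is birational to a general Verra solid $T$, that is, a general hypersurface of bidegree $(2,2)$ in $\P^2\times\P^2$. The double covers associated with the two projections of $T$ are $\pi^\star$ and $\pi$.}
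\item {\em The fiber through $X$ of the period map for nodal threefolds is birationally the union of the two surfaces $\Sodd(\pi)/\sigma$ and $\Sodd(\pi^\star)/\sigma^\star$.}
\end{itemize}
Here $\Sodd$ is one of Beauville's special surfaces (\S\ref{special}). We prove the first part in Theorem \ref{bir} and \S\ref{covers}, and the second in Theorem \ref{main}.

\smallskip
\noindent{\bf Earlier proofs.} In \cite{dim}, the solid $T$ is found as the image of the product of two conic bundle maps, and it is general by a dimension count. The threefolds with given $\pi$ are classified by means of theta-characteristics on reducible plane septics, using theorems of Dixon, Catanese, Beauville, and Harris. It then remains to show that the class of the intermediate Jacobian of $X$, as an extension of $J(T)$ by $\C^*$, depends only on $T$. This is deduced from results on smooth threefolds \cite{dim2} and from line and conic transformations, which involve flops. A fiber with two components already appears in Iliev's preprint \cite{il1}.

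For the birational statement, other approaches are now available. Grzelakowski, Rampazzo, and Zhang \cite{grz} compose a flop with a hyperbolic equivalence of conic bundles, and Bini, Kapustka, and Kapustka \cite{bkk} treat the analogous fourfolds by comparing symmetric resolutions of a sheaf. We know of no later proof of the second part.

\smallskip
\noindent{\bf A determinantal identity.} Completing the square in the net of quadrics gives the identity (\ref{key}), which displays an equation of $T$. The birational map and its inverse are then obtained by solving linear systems of size two. The same identity shows that $X$ amounts to the solid $T$, a line $L$ in the second plane, and a $2\times2$ determinantal equation of the del Pezzo surface of $T$ that lies over $L$. For each general $L$, there are 32 such equations, and they correspond to the points of $\Sodd$ over $L$ (Proposition \ref{detrep}). This proves that $T$ is general and produces the two surfaces, without any theory of reducible curves.

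\smallskip
\noindent{\bf The extension class.} Instead of proving indirectly that the extension class is constant on these surfaces, we compute it. If $h_1$ and $h_2$ are the hyperplane classes of $T$, it is, up to sign, the Abel--Jacobi image of
$$h_1^2-h_1h_2+h_2^2$$
(Proposition \ref{ext}). This cycle depends only on $T$ and is symmetric in the two factors, so we need neither smooth threefolds of degree 10 nor line and conic transformations. We have not found this formula in the literature.

\smallskip
\noindent{\bf Sources.} The one deep result that we quote is Verra's Theorem \ref{verra}. It concerns $T$ alone and is also an input of \cite{dim}. No result proved in \cite{dim} is used, but we owe several ideas to that article: our birational map is theirs written in other coordinates, the sections used in Lemma \ref{parity} appear in the proof of their Proposition 6.3, and our del Pezzo surfaces serve in their Proposition 6.6 to describe the other special surface. Completing the square is an elementary form of the hyperbolic reduction used in \cite{grz}, where the Pl\"ucker equations are also written as in (\ref{pl}). Constructing determinantal equations from line bundles is classical (see \cite{b3}), and Abel--Jacobi images of primitive cycles go back to Griffiths \cite{gr}. We do not revisit the further descriptions of $\Sodd$ given in \cite{dim}, by conics and by theta-characteristics.

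\section{Notation}

$\bullet$ We work over $\C$. Only the birational types of moduli spaces matter, so each may be taken to be a geometric quotient of a dense open subset of the corresponding parameter space.

$\bullet$ We write $u\cdot u'$ and $u\times u'$ for the scalar and vector products on $\C^3$, and $v\wedge w$ for the determinant of two vectors of $\C^2$.

$\bullet$ For $2\times2$ matrices, we set $\langle M,P\rangle=\det(M+P)-\det M-\det P$. If $v\wedge w=1$, then
\begin{equation}\label{pol}
\langle M,P\rangle=Mv\wedge Pw+Pv\wedge Mw.
\end{equation}
In particular, if $M$ has rank 1, the relation $\langle M,P\rangle=0$ means that $P(\ker M)\subset\im M$.

$\bullet$ $\Pi_1$ and $\Pi_2$ are projective planes with coordinates $a=(a_0,a_1,a_2)$ and $y=(y_0,y_1,y_2)$. On any subvariety of $\Pi_1\times\Pi_2$, the projections are denoted by $\rho_1,\rho_2$ and the hyperplane classes by $h_1,h_2$.

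\section{The solid $T$ and the surface $F$}

\subsection{Verra solids}
Let $T\subset\Pi_1\times\Pi_2$ be a general Verra solid, with equation $\Phi(a,y)=0$. Each projection $\rho_i:T\to\Pi_i$ is a conic bundle whose singular fibers are pairs of distinct lines, lying over a smooth sextic $\Gamma_i$. These lines define a connected double \'etale cover $\pi_i:\widetilde\Gamma_i\to\Gamma_i$, with involution $\sigma_i$, whose Prym variety is the intermediate Jacobian $J(T)$ (\cite{b1}). Let $\cV$ be the moduli space of Verra solids for the action of $\PGL_3\times\PGL_3$, so that the two factors are ordered.

\begin{theo}[Verra \cite{ve}; see also \cite{il2}, Theorem 5.6]\label{verra}
For $T$ general, each $\Gamma_i$ is a general plane sextic. The map $\cV\dra\cA_9$, $T\mapsto J(T)$, has degree $2$ onto its image, and the two points of a general fiber differ by the exchange of the factors $\Pi_1$ and $\Pi_2$.
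\end{theo}

From now on, we write $\pi:\widetilde\Gamma\to\Gamma$ and $\sigma$ for $\pi_2$ and $\sigma_2$. This agrees with the introduction, as we check in \S\ref{covers}.

\subsection{The special surfaces}\label{special}
Consider the effective divisors $Z$ on $\widetilde\Gamma$ such that $\pi_*Z$ is cut out by a line. They form two disjoint irreducible surfaces $\Sodd(\pi)$ and $S^{\rm even}(\pi)$, distinguished by the parity of $h^0(\widetilde\Gamma,\pi^*\cO(1)(Z))$. Each is stable under $\sigma$ and finite of degree 32 over the dual plane (\cite{b2}, \S2 and Proposition 3).

\subsection{The del Pezzo surface $F$}\label{dp}
Let $L\subset\Pi_2$ be a general line and set $F=T\cap(\Pi_1\times L)$. This surface is smooth and $F\to L$ has six singular fibers. The double cover $F\to\Pi_1$ is finite, since three general conics have no common point. Hence $-K_F=h_1$ is ample.

A divisor $Z$ as in \S\ref{special} that lies over $L$ is a choice of lines $E_1,\dots,E_6$, one in each singular fiber. Contracting them gives a ruled surface $\F_n\to L$, with $n\le1$ because $F$ contains no curve of self-intersection $\le-2$. We call $Z$ {\em balanced} if $n=0$. Changing one of the $E_i$ is an elementary transformation and changes $n$ by one. Therefore, exactly 32 of the 64 divisors are balanced, and they are permuted by $\sigma$.

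If $Z$ is balanced, the other ruling of $\F_0=\P^1\times L$ defines a complete base-point-free pencil $|D_Z|$ on $F$, and the formula for the canonical class of a blow-up reads
\begin{equation}\label{can}
h_1=2D_Z+2h_2-E_1-\dots-E_6.
\end{equation}
In particular, $h_1\cdot D_Z=2$. Adding the relations (\ref{can}) for $Z$ and $\sigma Z$ gives
\begin{equation}\label{sum}
D_Z+D_{\sigma Z}=h_1+h_2.
\end{equation}

\begin{lemm}\label{parity}
The balanced divisors are the points of $\Sodd(\pi)$ over $L$.
\end{lemm}

\begin{proof}
At a point of $\widetilde\Gamma$ over $y$, write $\Phi(a,y)=(l\cdot a)(l'\cdot a)$, where $l\cdot a=0$ is the corresponding line, and set $\kappa=l\times l'$. The coordinates of $\kappa$ are anti-invariant sections of $\pi^*\cO(2)$, that is, sections of $\eta(2)$, where $\pi_*\cO_{\widetilde\Gamma}=\cO_\Gamma\oplus\eta$. They have no common zero, and $\kappa$ is killed by the symmetric matrix $A(y)$ of $\Phi(\cdot,y)$. The cokernel of $A:\cO_{\Pi_2}(-2)^3\to\cO_{\Pi_2}^3$ is a line bundle on $\Gamma$, so $\kappa$ identifies it with $\eta(2)$. It follows that every section of $\pi^*\cO(2)$ has the form $b(y)-\lambda\cdot\kappa$, with $b$ a quadratic form and $\lambda\in\C^3$.

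Suppose that such a section, with $\lambda\ne0$, vanishes on a balanced $Z$. After a change of the coordinates $a$, we have $\lambda\cdot\kappa=l_1l'_2-l_2l'_1$. Let $B$ be the $2\times2$ matrix of quadratic forms on $L$ defined by
$$\sum_{j,k=1}^2B_{jk}a_ja_k=\Phi((0,a_1,a_2),y),\qquad B_{12}-B_{21}=b.$$
At the six points of $Z$, we have $B_{jk}=l_jl'_k$. The binary quartic $\det B$ thus has six zeros and vanishes identically. Hence $B_{jk}=m_jm'_k$ for some binary forms $m_j,m'_k$, and
$$\Phi((0,a_1,a_2),y)=(m_1a_1+m_2a_2)(m'_1a_1+m'_2a_2)\quad\hbox{for }y\in L.$$
Since $F\to\Pi_1$ is finite, the left side is not divisible by any linear form in $a$, so both factors are irreducible of bidegree $(1,1)$. The equations $a_0=m_1a_1+m_2a_2=0$ then define a section $R$ of $F\to L$ with $h_1\cdot R=1$. It meets every $E_i$, because $(m_1,m_2)$ is proportional to $(l_1,l_2)$ at the points of $Z$. Now (\ref{can}) gives $1=2D_Z\cdot R+2-6$, which is absurd.

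The sections of $\pi^*\cO(2)$ that vanish on $Z$ are therefore the quadratic forms that vanish on $L$, and
$$h^0(\pi^*\cO(1)(\sigma Z))=h^0(\pi^*\cO(2)(-Z))=3.$$
So the 32 balanced divisors lie in $\Sodd(\pi)$, and they fill its fiber over $L$.
\end{proof}

\subsection{Determinantal equations of $F$}
A {\em representation} of $F$ is a $2\times2$ matrix $N$ of forms of bidegree $(1,1)$ on $\Pi_1\times L$ whose determinant is an equation of $F$. It is {\em equivalent} to $PNP'$ for all invertible constant matrices $P,P'$. Since $F$ is smooth, $N$ vanishes nowhere. It therefore has rank 1 on $F$ and defines two morphisms $\im N,\ker N:F\to\P^1$.

\begin{prop}\label{detrep}
Equivalence classes of representations $N$ of $F$ are in bijection with the points $Z$ of $\Sodd(\pi)$ over $L$, in such a way that $\im N$ and $\ker N$ are given by the pencils $|D_Z|$ and $|D_{\sigma Z}|$. In particular, transposition corresponds to $\sigma$.
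\end{prop}

\begin{proof}
Restriction identifies forms of bidegree $(1,1)$ with sections of $\cO_F(h_1+h_2)$, because $\cO(-1,-1)$ has no cohomology.

Given $N$, write $N\vert_F=(t_jt'_k)$, where $(t_1,t_2)$ and $(t'_1,t'_2)$ generate line bundles $D$ and $D'$ with $D+D'=h_1+h_2$. Neither $\im N$ nor $\ker N$ is constant on a smooth fiber of $F\to L$: otherwise, up to equivalence, a row or a column of $N(\cdot,y)$ would vanish on a smooth conic, hence on $\Pi_1$. So $D$ and $D'$ have degree 1 on the fibers, and $(\im N,\rho_2):F\to\P^1\times L$ is birational. Thus $D=D_Z$ for a unique balanced $Z$, and $D'=D_{\sigma Z}$ by (\ref{sum}). The pairs $(t_j)$ and $(t'_k)$ are bases of the two pencils, so $Z$ determines $N$ up to equivalence.

Conversely, let $Z$ be balanced. By (\ref{sum}), bases of the two pencils define a matrix $N$ with $N\vert_F=(t_jt'_k)$, whose determinant vanishes on $F$. On a smooth fiber, both bases restrict to bases of $H^0(\P^1,\cO(1))$, so $N(\cdot,y)$ is equivalent to $\left(\begin{smallmatrix}a_0&a_1\\a_1&a_2\end{smallmatrix}\right)$ in suitable coordinates. Hence $\det N\ne0$ and $N$ is a representation. We conclude with Lemma \ref{parity}.
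\end{proof}

\section{The threefold $X$}

\subsection{Equations}\label{equ}
In coordinates $(s,u_1,u_2,a)\in\C\oplus\C^3\oplus\C^3\oplus\C^3$, the Grassmannian $G(2,5)\subset\P^9$ has equations
\begin{equation}\label{pl}
sa=u_1\times u_2,\qquad a\cdot u_1=a\cdot u_2=0.
\end{equation}
Set $O=(1,0,0,0)$. By a {\em general nodal threefold of degree 10} we mean, as in \cite{dim}, the intersection $X$ of $G(2,5)$ with a general $\P^7$ through $O$ and a general quadric with vertex $O$. We denote their moduli space by $\cN$.

Thus $\P^7=\P(\C\oplus V_7)$, where $V_7$ is a general 7-dimensional space of triples $(u_1,u_2,a)$, and the quadric is given by a general quadratic form $q_0$ on $V_7$. Let $V_4\subset V_7$ be the subspace $a=0$. The exceptional divisor of the blow-up $\widetilde X\to X$ of $O$ is the smooth quadric $Q\subset\P(V_4)$ defined by $q_0$. The subset $\Sigma\subset Q$ where $u_1\times u_2=0$ is finite, since this condition has codimension 2 in the space of pairs $(u_1,u_2)$. The locus $a=0$ in $X$ is the cone over $\Sigma$, hence has dimension 1.

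Identify $(V_4,q_0)$ with the space of $2\times2$ matrices $M$, endowed with the determinant, and use $a$ as coordinates on its $q_0$-orthogonal complement. The forms $q_j=a\cdot u_j$ vanish on $V_4$, so we have
\begin{equation}\label{net}
q_0=\det M-c_0(a),\qquad q_j=\langle M,N_j(a)\rangle-c_j(a)\quad(j=1,2),
\end{equation}
where $N_1,N_2$ are $2\times2$ matrices of linear forms and $c_0,c_1,c_2$ are quadratic forms. Conversely, any $q_j$ as in (\ref{net}) can be written as $a\cdot u_j$, with $u_j$ linear in $(M,a)$. We may therefore take the $N_j$ and the $c_j$ to be general.

\begin{lemm}\label{unproj}
Up to isomorphism, the threefold $X$ and the pair formed by the net $\langle q_0,q_1,q_2\rangle$ and the subspace $V_4\subset V_7$ determine each other.
\end{lemm}

\begin{proof}
The embedding of $X$ is anticanonical and its ideal is generated by (\ref{pl}) and $q_0$. So $X$ determines the tangent space $\P(\C\oplus V_4)$ at its node, and also the net, which consists of the quadrics containing $X$ and singular at $O$.

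Conversely, $u_1\times u_2$ is a multiple of $a$ wherever $q_1=q_2=0$ and $a\ne0$. Hence the dense open subset $a\neq0$ of $X$ is the graph of $s=(u_1\times u_2)/a$ over the complement of $\P(V_4)$ in the base locus of the net. Changing the coordinates $a$ on $V_7/V_4$, or the basis $(q_1,q_2)$ of the pencil of forms vanishing on $V_4$, multiplies $s$ by a constant. Finally, $q_j$ determines $u_j$ up to the addition of $k\times a$, with $k\in\C^3$. Since $(k\times a)\times u=(k\cdot u)a$ when $a\cdot u=0$, such a change only adds a linear form to $s$.
\end{proof}

\subsection{The birational map from $X$ to $T$}
Set
\begin{align*}
q_y&=y_0q_0+y_1q_1+y_2q_2,\\
N(a,y)&=y_1N_1(a)+y_2N_2(a),\\
\Phi(a,y)&=\det N(a,y)+y_0\bigl(y_0c_0(a)+y_1c_1(a)+y_2c_2(a)\bigr).
\end{align*}
Expanding the determinant gives the identity on which everything rests:
\begin{equation}\label{key}
\det\bigl(y_0M+N(a,y)\bigr)-\Phi(a,y)=y_0\,q_y(M,a).
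\end{equation}
Let $T\subset\Pi_1\times\Pi_2$ be the hypersurface $\Phi=0$ and let $L$ be the line $y_0=0$. For $v\in\C^2$, set
$$\delta_v(a)=N_1(a)v\wedge N_2(a)v.$$
For $v$ general, this is the determinant of a general $2\times2$ matrix of linear forms, so it defines a smooth conic $\Delta_v\subset\Pi_1$.

\begin{theo}\label{bir}
The hypersurface $T$ is a general Verra solid. For $v$ general, the equation
\begin{equation}\label{map}
\bigl(y_0M+N(a,y)\bigr)v=0
\end{equation}
defines an isomorphism $\psi_v:(s,M,a)\mapsto(a,y)$ from the open subset $\delta_v\ne0$ of $X$ onto the open subset $y_0\delta_v\ne0$ of $T$. In particular, $X$ is birational to a general Verra solid.
\end{theo}

\begin{proof}
By Proposition \ref{detrep}, a general form of bidegree $(2,2)$ is a determinant modulo $y_0$. The map $(N_1,N_2,c_0,c_1,c_2)\mapsto\Phi$ is therefore dominant, and the pair $(T,L)$ is general.

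We work where $\delta_v(a)\neq0$. There, forgetting $s$ identifies $X$ with the locus $q_0=q_1=q_2=0$, and $(N_1(a)v,N_2(a)v)$ is a basis of $\C^2$. With $y_0=1$, equation (\ref{map}) says that $y_1,y_2$ are the coordinates of $-Mv$ in this basis. Choose $w$ with $v\wedge w=1$. By (\ref{pol}), the equations $q_1=q_2=0$ read
$$N_j(a)v\wedge Mw=c_j(a)-Mv\wedge N_j(a)w\qquad(j=1,2),$$
and they have a unique solution $Mw$ for each $Mv$. So $(a,y_1,y_2)$ are coordinates on the locus $q_1=q_2=0$. On that locus, the determinant in (\ref{key}) vanishes by (\ref{map}), and (\ref{key}) becomes $q_0=-\Phi(a,y)$.
\end{proof}

\subsection{The two double covers}\label{covers}
Let us compare with the objects of the introduction. The map $\rho_1\circ\psi_v$ is the projection from the tangent space $a=0$. The double cover of a conic bundle depends only on its generic fiber (it is the residue of the Brauer class of that conic, \cite{am}), hence $\pi^\star=\pi_1$.

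For $y_0\ne0$, take $M'=y_0M+N(a,y)$ and $a$ as coordinates on $V_7$. Then $y_0q_y=\det M'-\Phi(a,y)$, so the discriminant of the net is $L\cup\Gamma_2$. If $\Phi(a,y)=(l\cdot a)(l'\cdot a)$, the 3-planes $\{M'v=0,\ l\cdot a=0\}$ and $\{M'v=0,\ l'\cdot a=0\}$ lie in the quadric $q_y=0$ and meet along a 2-plane. They belong to opposite rulings, so the cover defined by the net is $\pi_2$.

Finally, let $\ell\subset Q$ be the line of matrices that kill $v$. By (\ref{pol}), equation (\ref{map}) says that $q_y$ vanishes on the plane spanned by $\ell$ and the point $(M,a)$ of the base locus. Thus $\psi_v$ is the map $(p_W,p_\ell)$ of \cite{dim}, Theorem 4.5.

\subsection{Recovering $X$ from $T$}
The matrix $N$ is a representation of the surface $F$ that lies over $L$. By Proposition \ref{detrep}, it defines a point $Z\in\Sodd(\pi)$. Let $\xi$ be its image in $\Sodd(\pi)/\sigma$.

\begin{prop}\label{rec}
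Up to isomorphism, $X$ and the pair $(T,\xi)$ determine each other. The assignment $X\mapsto T$ is a dominant rational map $\cN\dra\cV$ whose general fiber is birational to $\Sodd(\pi)/\sigma$.
\end{prop}

\begin{proof}
By Lemma \ref{unproj}, we may replace $X$ with the net and the subspace $V_4$. Starting from these, $\Pi_1$ is $\P(V_7/V_4)$, the plane $\Pi_2$ is the net, and $L$ is the pencil of forms that vanish on $V_4$. For $y\notin L$, the $q_y$-orthogonal of $V_4$ is the space $y_0M+N(a,y)=0$. It projects isomorphically onto $V_7/V_4$, and $q_y$ restricts on it to $-\Phi(a,y)/y_0$ by (\ref{key}). This recovers $T$. For $y\in L$, the polar form of $q_y$ induces the pairing $(M,a)\mapsto\langle M,N(a,y)\rangle$ between $V_4$ and $V_7/V_4$. This recovers $N$ up to an automorphism of $V_4$ that preserves $Q$, that is, up to equivalence and transposition. So it recovers $\xi$.

Conversely, $(T,\xi)$ gives $L$, and $N$ up to equivalence and transposition. Scale $\Phi$ so that it restricts to $\det N$ over $L$. The map $(M,a)\mapsto(y_0M+N(a,\cdot),a)$ identifies $V_7$ with the space of pairs $(\mathsf M,a)$, where $\mathsf M$ is a matrix of linear forms on $\Pi_2$ that restricts to $N(a,\cdot)$ on $L$. The subspace $V_4$ is $a=0$ and, by (\ref{key}), the net is spanned by the coefficients of the polynomial $\det\mathsf M-\Phi(a,\cdot)$ in $y$. This description involves no coordinates on $\Pi_1$ or $\Pi_2$, and it is compatible with equivalence and transposition. The first assertion follows.

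The rational map $X\mapsto(T,\xi)$ from $\cN$ to the moduli space of pairs is thus generically injective. It is dominant by Proposition \ref{detrep}, hence birational. A general $T$ has trivial stabilizer in $\PGL_3\times\PGL_3$, because the general sextics $\Gamma_1$ and $\Gamma_2$ have no nontrivial automorphisms. The fiber over $T$ of the space of pairs is therefore $\Sodd(\pi)/\sigma$.
\end{proof}

\section{The period map}

Let $\ell^+$ and $\ell^-$ be lines from the two rulings of $Q$. They are homologous in $\widetilde X$, as we check below, so $\ell^+-\ell^-$ has an Abel--Jacobi image $e_X\in J(\widetilde X)$. The intermediate Jacobian of the nodal threefold $X$ is the extension of $J(\widetilde X)$ by $\C^*$ with class $\pm e_X$. Accordingly, the {\em period map} $\wp$, denoted by $\partial\wp^*$ in \cite{dim}, \S7, sends $X$ to the isomorphism class of the pair $(J(\widetilde X),\pm e_X)$, where $J(\widetilde X)$ carries its principal polarization.

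\subsection{The abelian variety $J(\widetilde X)$}\label{ij}
Fix a general $v$, and view the open set of Theorem \ref{bir} as a common open subset $U$ of $\widetilde X$ and $T$. We claim that {\em in each of these threefolds, the complement of $U$ is the union of two irreducible rational surfaces.}

In $T$, they are $F$ and $\rho_1^{-1}(\Delta_v)$, which are conic bundles over $\P^1$. In $\widetilde X$, they are $Q$ and the strict transform of the surface $X\cap\{\delta_v=0\}$, no component of which lies in the curve $a=0$. Now for each $a\in\Pi_1$, the matrices $N_1(a)$ and $N_2(a)$ are independent, because $N$ vanishes nowhere, and their span contains an invertible matrix, because $F\to\Pi_1$ is finite. If $N_1(a)$, say, is invertible, then $\delta_w(a)\ne0$ unless $w$ is an eigenvector of the nonscalar matrix $N_1(a)^{-1}N_2(a)$. So for $w$ general, $\psi_w$ identifies dense open subsets of $X\cap\{\delta_v=0\}$ and $\rho_1^{-1}(\Delta_v)$. This proves the claim.

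By the Lefschetz theorem, $\Pic(T)=\Z h_1\oplus\Z h_2$, so $\Pic(U)$ is finite. Hence $\Pic(\widetilde X)\otimes\Q$ has dimension 2 and is spanned by $Q$ and the hyperplane class, both of which have degree 0 on $\ell^+-\ell^-$. The Hodge number $h^{2,0}$ and the torsion of $H^3(\cdot,\Z)$, which is isomorphic to that of $H_2(\cdot,\Z)$, are birational invariants (\cite{am}, Proposition 1, for the torsion), and they vanish for $T$. So $\ell^+-\ell^-$ is indeed homologous to zero.

Resolve the graph of $\psi_v$ to get a smooth projective threefold $Y$ with birational morphisms $f:Y\to\widetilde X$ and $g:Y\to T$, where $f$ is an isomorphism wherever $\psi_v$ is defined. Both $f$ and $g$ are then isomorphisms over $U$.

\begin{prop}\label{jac}
The map $g_*f^*$ induces an isomorphism of principally polarized abelian varieties $J(\widetilde X)\to J(T)$.
\end{prop}

\begin{proof}
On a smooth projective variety, a rational cohomology class vanishes on a closed subvariety if it vanishes on a resolution of that subvariety (\cite{de}, Proposition 8.2.7). Smooth projective rational surfaces have $H^3=0$, so by the claim above, $H^3_c(U,\Q)$ surjects onto both $H^3(\widetilde X,\Q)$ and $H^3(T,\Q)$. The subgroups $f^*H^3(\widetilde X,\Z)$ and $g^*H^3(T,\Z)$ of the lattice $H^3(Y,\Z)$ thus have the same rational span, namely the image of $H^3_c(U,\Q)$. They are direct summands, since $f_*f^*$ and $g_*g^*$ are the identity, hence they are equal. Finally, $f^*$ and $g^*$ respect Hodge structures and intersection forms.
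\end{proof}

\subsection{The class $e_X$}
To compute $e_X$, we follow the two rulings of $Q$ under $\psi_v$.

\begin{prop}\label{ext}
In the Chow group of $1$-cycles of $T$, we have
$$g_*f^*(\ell^+-\ell^-)=\pm(h_1^2-h_1h_2+h_2^2).$$
\end{prop}

\begin{proof}
We first restrict $\psi_v$ to $Q$. In the chart $s=1$, the vector $a=u_1\times u_2$ vanishes to order 2 at $O$. If $r$ is a local equation of $Q$ in $\widetilde X$, we may thus write $(M,a)=(r\hat M,r^2\hat a)$. On $Q$, the matrix $\hat M$ is the rank-1 matrix that represents the point, and $\hat a=(u_1\times u_2)(\hat M,0)$. So $\hat a$ defines a morphism $p$ to $\Pi_1$ in a neighborhood of $Q\setminus\Sigma$. On $Q$, we also have $\langle\hat M,N_j(\hat a)\rangle=\hat a\cdot u_j(\hat M,0)=0$, that is,
\begin{equation}\label{tri}
N_j(\hat a)(\ker\hat M)\subset\im\hat M\qquad(j=1,2).
\end{equation}
Let $Q^\circ\subset Q$ be the open subset $\delta_v(\hat a)\ne0$, which is nonempty since $v$ is general (\S\ref{ij}). Near $Q^\circ$, equation (\ref{map}) has the solution $y=(r,y_1,y_2)$, where $y_1$ and $y_2$ are the regular functions defined by
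\begin{equation}\label{onq}
N(\hat a,y)v=-\hat Mv.
\end{equation}
On $Q^\circ$, we have $\hat Mv\ne0$ by (\ref{tri}), hence $y\ne0$. So $\psi_v$ is defined along $Q^\circ$ and maps it to $F$.

Let $\gamma$ be the involution of the double cover $F\to\Pi_1$ and let $\hat M\in Q^\circ$. By (\ref{tri}), the binary form $\det N(\hat a,\cdot)$ is the product of two linear forms, given by the induced maps
$$\ker\hat M\to\im\hat M\qquad\hbox{and}\qquad\C^2/\ker\hat M\to\C^2/\im\hat M.$$
The second vanishes at $\psi_v(\hat M)$ by (\ref{onq}), so the first vanishes at $\gamma(\psi_v(\hat M))$. In other words, $\im N=\im\hat M$ at the former point and $\ker N=\ker\hat M$ at the latter. Identifying $Q$ with $\P^1\times\P^1$ by image and kernel, we find that the morphism
$$\eps=(\im N,(\ker N)\circ\gamma):F\longrightarrow Q$$
is a birational inverse of $\psi_v\vert_Q$. By Proposition \ref{detrep}, general lines $\ell^+$ and $\ell^-$, suitably ordered, are therefore mapped to curves of classes $D_Z$ and $\gamma^*D_{\sigma Z}$. Since $h_1\cdot D_{\sigma Z}=2$, we have $\gamma^*D_{\sigma Z}=2h_1-D_{\sigma Z}$. By (\ref{sum}), the difference of the two classes is $h_2-h_1$ on $F$, hence $h_2^2-h_1h_2$ on $T$.

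It remains to account for the finitely many points of $\ell^\pm\setminus Q^\circ$. The map $p$ has finite fibers on $Q\setminus\Sigma$, because $p\circ\eps=\rho_1$. So the general lines $\ell^\pm$ avoid both $\Sigma$ and $p^{-1}(\Delta_v\cap\Gamma_1)$, and $p$ maps the points in question outside $\Gamma_1$. The class $f^*\ell^\pm$ is represented by the strict transform of $\ell^\pm$ plus a 1-cycle contained in the fibers of $f$ over these points (\cite{fu}, \S8.1). Since $\rho_1\circ g=p\circ f$, the map $g$ sends this cycle into smooth fibers of $\rho_1$, which have class $h_1^2$. Hence
$$g_*f^*(\ell^+-\ell^-)=mh_1^2-h_1h_2+h_2^2$$
for some integer $m$. The left side is homologous to zero, and intersecting with $h_2$ gives $2m-2=0$.
\end{proof}

\subsection{The fibers of $\wp$}

\begin{theo}\label{main}
Let $X$ be a general nodal threefold of degree $10$. The fiber of the period map $\wp$ through $X$ has exactly two irreducible components. They are birational to $\Sodd(\pi)/\sigma$ and $\Sodd(\pi^\star)/\sigma^\star$. The same holds for the map $X\mapsto J(\widetilde X)$.
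\end{theo}

\begin{proof}
Let $e_T\in J(T)$ be the Abel--Jacobi image of $h_1^2-h_1h_2+h_2^2$. Abel--Jacobi maps commute with $f^*$ and $g_*$, so Propositions \ref{jac} and \ref{ext} give
$$\wp(X)=(J(T),\pm e_T).$$
Thus $\wp$ factors through $\cN\dra\cV$. The right side does not change when $T$ is replaced with the solid $T'$ obtained by exchanging the factors. On the other hand, by Theorem \ref{verra}, the abelian variety $J(T)$ alone determines the pair of distinct points $\{T,T'\}$ of $\cV$. A general fiber of either map is therefore, birationally, the union of the fibers of $\cN\dra\cV$ over $T$ and $T'$. By Proposition \ref{rec}, these are birational to the irreducible surfaces $\Sodd(\pi_2)/\sigma_2$ and $\Sodd(\pi_1)/\sigma_1$, and by \S\ref{covers}, we have $\pi_2=\pi$ and $\pi_1=\pi^\star$.
\end{proof}

\end{document}
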